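\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,hyperref,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Liouville equations on arbitrary noncompact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Liouville equation $\Delta_g u+e^{2u}=0$ is solvable on every noncompact surface $(M,g)$, and that every positive smooth function on $M$ is the Gauss curvature of a metric pointwise conformal to $g$. Nothing is assumed about the growth of the function, the topology of $M$, or the geometry at infinity. It is even enough for the function to be positive along the edges of a triangulation. The proof establishes a nonlinear Runge theorem: local solutions are limits of entire ones.
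\end{abstract}
\maketitle

\section{Introduction}

A theorem of Chen and Li~\cite{CL} states that, up to translations and dilations, $\ln\frac{2}{1+|x|^2}$ is the only solution of
\begin{equation}\label{E1}
\Delta u+e^{2u}=0\quad\text{on }\R^2
\end{equation}
with $\int e^{2u}dx<\infty$. Without the integral condition the equation is very flexible. It says that $e^{2u}|dz|^2$ has curvature one, and by Liouville's formula its solutions are exactly the functions
\begin{equation}\label{LF}
u=\ln\frac{2|F'|}{1+|F|^2},
\end{equation}
where $F$ is meromorphic and locally univalent. Eremenko, Gui, Li and Xu~\cite{EGLX} used this formula to classify the solutions that are bounded above.

The rigid side of this picture has been carried over to curved spaces. Catino and Monticelli~\cite{CM} studied \eqref{E1} and its higher dimensional analogues under nonnegative Ricci curvature. Cai and Lai~\cite{CaL} showed that a complete surface of nonnegative curvature is the Euclidean plane if it carries a solution with $\int e^{2u}dg<\infty$ and $u\ge-(2+o(1))\ln r$. Further results under lower bounds on $u$ are in~\cite{CFP,Ou,CFG}, and in~\cite{CMR,Cai} for the $n$-Laplacian.

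Much less is known about the flexible side, because \eqref{LF} has no counterpart on a curved surface. It is not even clear that a given noncompact surface carries a solution. The existence statement in~\cite{CaL}, for instance, is for planes with bounded nonnegative curvature and zero asymptotic volume ratio.

Throughout the paper, $(M,g)$ is a connected noncompact smooth Riemannian surface without boundary. It need not be complete, orientable or of finite topological type. For $K,f\in C^\infty(M)$ we consider
\begin{equation}\label{EL}
\Delta_g u+Ke^{2u}=f .
\end{equation}
The Liouville equation is the case $K=1$, $f=0$. When $f$ is the Gauss curvature of $g$, equation \eqref{EL} says that $e^{2u}g$ has Gauss curvature $K$.

On the round sphere, not every positive function is such a curvature~\cite{KW1}. On open surfaces Kazdan and Warner~\cite{KW2} prescribed the curvature while allowing the conformal structure to change. For a fixed conformal structure the problem has a long history, mostly on $\R^2$. Sattinger~\cite{S} and Ni~\cite{N1} treated $K\le0$, where there are obstructions. For $K$ positive somewhere, existence was proved under conditions on the behavior of $K$ at infinity by McOwen~\cite{Mc}, Aviles~\cite{Av}, and Hulin and Troyanov~\cite{HT}; see also Cheng and Lin~\cite{ChL}. Wu~\cite{W} treated all radial $K\geq0$. Positive constants are curvatures on every open Riemann surface by the immersion theorem of Gunning and Narasimhan~\cite{GN}. We show that for positive $K$ there is no obstruction at all.

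\begin{theorem}\label{T1}
Suppose that $K>0$ outside a compact set or, more generally, that $K>0$ on all but finitely many closed edges of some triangulation of $M$. Then \eqref{EL} has a smooth solution on $M$ for every $f$. In particular:
\begin{enumerate}
\item the equation $\Delta_gu+e^{2u}=0$ is solvable on every noncompact surface;
\item every positive smooth function on $M$ is the Gauss curvature of a metric $e^{2u}g$.
\end{enumerate}
\end{theorem}

Behind Theorem~\ref{T1} is an approximation theorem, which is our main result. A \emph{hole} of a compact set $E\subset M$ is a component of $M\setminus E$ with compact closure.

\begin{theorem}\label{T2}
Let $E\subset M$ be a compact set without holes, and suppose that $K>0$ on $M\setminus E$. Let $u_*$ be a smooth solution of \eqref{EL} in a neighborhood of $E$. Then for every $\epsilon>0$ there is a smooth solution $u$ of \eqref{EL} on $M$ with $|u-u_*|<\epsilon$ on $E$.
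\end{theorem}

To our knowledge both theorems are new already for positive $K$ on $\R^2$. Theorem~\ref{T2} is a nonlinear version of the Runge theorem of Lax~\cite{La} and Malgrange~\cite{Ma}. Its closest predecessors are the Runge theorems for locally univalent functions of Pohl and Roth~\cite{PR} and Forstneri\v c~\cite{F}, which apply to constant curvature through \eqref{LF}. On the surfaces studied in~\cite{CaL}, it shows that entire solutions are dense among the solutions on any disc.

The hypotheses cannot simply be dropped. For $K=-1$, $f=0$ there is no solution on $\R^2$~\cite{S}. Holes must be excluded, because solutions of the Liouville equation obey the minimum principle. The dimension also matters: for $n\geq3$, a positive function on $\R^n$ that grows faster than $|x|^2$ is not the scalar curvature of any conformal metric~\cite{N2}. Finally, in general all solutions have infinite total curvature (Proposition~\ref{P3}), so they are out of reach of methods that construct solutions of finite total curvature.

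The proof uses the classical Schwarzian derivative of a metric, which is what remains of \eqref{LF}. It is no longer holomorphic, but it satisfies a $\bar\partial$-equation whose right side is linear in the solution and its gradient. Conversely, the solution is bounded by the \emph{square root} of an integral of its Schwarzian. The resulting system is therefore sublinear. To exploit this, we impose on the Schwarzian a spectral boundary condition of Atiyah--Patodi--Singer type~\cite{APS} and use exponential weights in the manner of Carleman. This gives a priori bounds, and degree theory extends an approximation of the given solution across any annulus. The passage from annuli to general surfaces follows the usual scheme for Runge theorems, as in~\cite{AFL}. All proofs are in Section~\ref{S2}.

\section{Proof of the main theorems}\label{S2}

We begin on flat cylinders. Let $\Gamma$ be a finite disjoint union of copies of $\R/2\pi\mathbb Z$, and let $z=t+i\theta$ on $\R\times\Gamma$. We write $\hat v_n(t)$ for the $n$th Fourier coefficient of $v(t,\cdot)$; it has one entry for each circle. To a real function $w$ we associate
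\begin{equation}\label{defP}
\psi=w_z,\qquad P=-i\psi_\theta-\psi^2-\tfrac14e^{2w},\qquad
\cE=e^{-w}(1+|\psi|^2)+\tfrac14e^{w}.
\end{equation}
Note that
\begin{equation}\label{Ebound}
e^{|w|}\le4\cE,\qquad |\psi|\le\cE .
\end{equation}
If $w$ is only in the Sobolev space $H^2$, then $t\mapsto\psi(t,\cdot)$ is continuous with values in $H^{1/2}(\Gamma)\subset L^4(\Gamma)$. Hence $P(t)=P(t,\cdot)$ is defined and continuous in $H^{-1/2}(\Gamma)$, up to the boundary.

\begin{lemma}\label{L1}
Let $w$ be smooth on $I\times\Gamma$, where $I$ is an interval, and put $m=-\Delta w-e^{2w}$.
\begin{enumerate}
\item[(a)] We have $P=w_{zz}-w_z^2+\frac14m$ and
\begin{equation}\label{dbar}
P_{\bar z}=\tfrac i4m_\theta+\tfrac12mw_z .
\end{equation}
\item[(b)] For $t_0<t_1$ in $I$ and every $\theta$,
\[
\ln\frac{\cE(t_1,\theta)}{\cE(t_0,\theta)}\le(3+t_1-t_0)\Big(1+\Big(\int_{t_0}^{t_1}\big|P-\tfrac m2\big|(t,\theta)\,dt\Big)^{1/2}\Big).
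\]
\item[(c)] If $I=(t_0,t_1)$, $m=0$ and $\hat P_n\equiv0$ for all large $n$, then $w$ extends uniquely to a solution of $\Delta w+e^{2w}=0$ on $(t_0,\infty)\times\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first formula follows from $\psi_{\bar z}=-\frac14(e^{2w}+m)$ and $-i\partial_\theta=\partial_z-\partial_{\bar z}$. Differentiating \eqref{defP} gives
\[
P_{\bar z}=\tfrac i4(e^{2w}+m)_\theta+\tfrac12\psi(e^{2w}+m)-\tfrac12e^{2w}\bar\psi .
\]
The terms containing $e^{2w}$ cancel because $\psi-\bar\psi=-iw_\theta$.

(b) Put $V=P-\frac m2$. Since $\partial_t=\partial_z+\partial_{\bar z}$, part (a) gives
\[
w_t=2\operatorname{Re}\psi,\qquad\psi_t=\psi^2-\tfrac14e^{2w}+V .
\]
For a constant $\Lambda\ge1$ let $\cE_\Lambda=e^{-w}(\Lambda^2+|\psi|^2)+\frac14e^w$. These equations yield
\[
\partial_t\cE_\Lambda=2e^{-w}\operatorname{Re}\big(\bar\psi\,(V-\Lambda^2)\big)\le\Big(\Lambda+\frac{|V|}\Lambda\Big)\cE_\Lambda ,
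\]
where we used $2\Lambda|\psi|\le\Lambda^2+|\psi|^2$. Let $J=\int_{t_0}^{t_1}|V|\,dt$. As $\cE\le\cE_\Lambda\le\Lambda^2\cE$, the left side in (b) is at most $2\ln\Lambda+\Lambda(t_1-t_0)+J/\Lambda$. Take $\Lambda=1+\sqrt J$.

(c) By (a), $P$ is holomorphic. Its series $\sum c_ne^{nz}$ has finitely many terms with $n>0$, so it converges for all $t>t_0$. On the strip covering a component of $I\times\Gamma$, the function $w$ is given by \eqref{LF}, and the Schwarzian derivative of $F$ is $2P$. Thus $F$ is a ratio of independent solutions of $y''+Py=0$, and it extends as a locally univalent meromorphic function to the half-plane $t>t_0$. Formula \eqref{LF} then extends $w$. Solutions are real analytic, so the extension is unique and periodic in $\theta$.
\end{proof}

The core of the proof is the extension of a solution across a collar, in the following setting. Let $Y$ be a compact Riemannian surface, each component of which has nonempty boundary. Assume that a neighborhood of $\partial Y$ is the flat cylinder $Z=[-a,L]\times\Gamma$, where $a>0$, $L>1$ and $\partial Y=\{t=L\}$. Put $D=Y\setminus\{t>0\}$. We consider
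\begin{equation}\label{EW}
\Delta w+ke^{2w}+m=0,
\end{equation}
where $k,m\in C^\infty(Y)$, $k=1$ on $Z$, and $m=0$ for $t\ge L-1$. Let $w_*\in C^\infty(D)$ be a solution on $D$ that is \emph{nondegenerate}, meaning that $\Delta+2ke^{2w_*}$ has trivial Dirichlet kernel on $D$. Our aim is to approximate $w_*$ by solutions on $Y$.

The map
\[
\Psi(w)=\big(\Delta w+ke^{2w}+m,\ (w-w_*)|_{t=0}\big)
\]
is smooth from $H^2(D)$ to $L^2(D)\times H^{3/2}(\Gamma)$, where we use the sum of the norms. It vanishes at $w_*$ and $\Psi'(w_*)$ is invertible. Let $\cB_\epsilon$ be the closed ball of radius $\epsilon$ about $w_*$ in $H^2(D)$. By the inverse function theorem there is $C_0$ such that, for all small $\epsilon\le1$, the set $\Psi(\cB_\epsilon)$ contains the ball of radius $\epsilon/C_0$ about $0$, and
\begin{equation}\label{IFT}
\|w-\tilde w\|_{H^2(D)}\le C_0\|\Psi(w)-\Psi(\tilde w)\|,\qquad\|\Psi'(w)^{-1}\|\le C_0
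\end{equation}
for $w,\tilde w\in\cB_\epsilon$. Fix such an $\epsilon$.

For $0<\delta<a/2$ choose a smooth function $\eta(t)$ with values in $[0,1]$, equal to $0$ for $t\le-\delta$ and to $1$ for $t\ge-\delta/2$. Extend it by zero off $Z$, and set
\[
m_s=m-(1-s)\eta m,\qquad0\le s\le1.
\]
Thus $m_1=m$, $|m_s|\le|m|$, and $m_s=sm$ for $t\ge-\delta/2$. We fix $\delta$ so small that
\begin{equation}\label{delta}
C_0\|m-m_s\|_{L^2(D)}\le\epsilon/4\quad\text{for all }s.
\end{equation}
For a large integer $N$ we study the following problem for a real function $w\in H^2(Y)$:
\begin{align}
\Delta w+ke^{2w}+m_s&=0&&\text{on }Y,\label{B1}\\
\widehat{(w-w_*)}_n(0)&=0&&\text{for }|n|<N,\label{B2}\\
\hat P_n(L)&=0&&\text{for }n\ge N.\label{B3}
\end{align}
Condition \eqref{B2} controls the low frequencies on $\partial D$. Condition \eqref{B3} will turn out to control the high ones.

For a sequence $p=(p_n)$ put
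\[
\|p\|_*^2=\sum_{n\ge N}\frac{|p_n|^2}{n},
\]
and apply the same norm to functions on $\Gamma$ through their Fourier coefficients. Then $\|\cdot\|_*\le CN^{-1/2}\|\cdot\|_{L^2(\Gamma)}$. Here and below, $C$ depends only on $Y,D,k,m,w_*$, and not on $N$, $s$, $\delta$ or $\epsilon$. Let $\mathcal H_N$ be the space of real $\varphi\in H^{3/2}(\Gamma)$ with $\hat\varphi_n=0$ for $|n|<N$. On $\mathcal H_N$ the norms $\|\varphi\|_{H^{3/2}}$ and $\|(n^2\hat\varphi_n)\|_*$ are equivalent, uniformly in $N$.

We first examine the problem on $D$.

\begin{lemma}\label{L2}
\begin{enumerate}
\item[(a)] If $w\in\cB_\epsilon$ satisfies \eqref{B1} on $D$ and \eqref{B2}, then $\varphi=(w-w_*)|_{t=0}$ obeys
\[
\|\varphi\|_{H^{3/2}}\le C\|P(0)\|_*+CN^{-1/2}.
\]
\item[(b)] Let $s=0$ and let $N$ be large. Then exactly one $w\in\cB_\epsilon$ satisfies \eqref{B1} on $D$, \eqref{B2}, and $\hat P_n(0)=0$ for $n\ge N$. The linearization of these three conditions at $w$ has trivial kernel in $H^2(D)$.
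\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in H^2(D)$ have bounded Laplacian. The $n$th Fourier coefficient of $-i\partial_\theta v_z$ is
\begin{equation}\label{symbol}
\tfrac n2(\hat v_n'+n\hat v_n)=n^2\hat v_n+\tfrac n2(\hat v_n'-n\hat v_n).
\end{equation}
Choose $\chi(t)$ equal to $0$ near $-a$ and to $1$ near $0$, and put $G=\Delta(\chi v)$. Since $(e^{nt}(y'-ny))'=e^{nt}(y''-n^2y)$,
\begin{equation}\label{DN}
(\hat v_n'-n\hat v_n)(0)=\int_{-a}^0e^{nt}\hat G_n(t)\,dt .
\end{equation}
For $n\ge N$, the squared modulus of this integral is at most $n^{-1}\int_{-a}^0e^{Nt}|\hat G_n|^2dt$. By the trace theorem, $\|G(t,\cdot)\|_{L^2(\Gamma)}\le C(\|v\|_{H^2}+\|\Delta v\|_{L^\infty})$ for almost every $t$. Summing over $n$ gives
\begin{equation}\label{lin}
\big\|\big(\tfrac n2(\hat v_n'-n\hat v_n)(0)\big)\big\|_*\le CN^{-1/2}\big(\|v\|_{H^2(D)}+\|\Delta v\|_{L^\infty(D)}\big).
\end{equation}

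Define $r_n(w)=\hat P_n(0)-n^2\hat\varphi_n$. By \eqref{symbol}, $r(w)$ is the sum of the sequence in \eqref{lin} for $v=w-w_*$ and the Fourier coefficients of
\[
\big(-i\partial_\theta\partial_zw_*-\psi^2-\tfrac14e^{2w}\big)\big|_{t=0}.
\]
This expression defines a smooth map from $H^2(D)$ to $L^2(\Gamma)$, which is bounded and has bounded derivative on $\cB_1$. Now let $w,\tilde w\in\cB_\epsilon$ solve \eqref{B1} on $D$ with the same $s$, and let $\dot w$ solve the linearized equation at $w$. Since $H^2(D)\subset L^\infty(D)$, the equations bound the Laplacians of $w-w_*$, $w-\tilde w$ and $\dot w$ by $C$, $C\|w-\tilde w\|_{H^2}$ and $C\|\dot w\|_{H^2}$ respectively. Hence \eqref{lin} gives
\begin{equation}\label{r}
\begin{gathered}
\|r(w)\|_*\le CN^{-1/2},\qquad\|r(w)-r(\tilde w)\|_*\le CN^{-1/2}\|w-\tilde w\|_{H^2(D)},\\
\|r'(w)\dot w\|_*\le CN^{-1/2}\|\dot w\|_{H^2(D)}.
\end{gathered}
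\end{equation}
Under \eqref{B2} we have $\varphi\in\mathcal H_N$, so the first estimate proves (a).

For (b), take $\varphi\in\mathcal H_N$ with $\|\varphi\|_{H^{3/2}}\le\epsilon/(2C_0)$. By \eqref{delta} there is a unique $w_\varphi\in\cB_\epsilon$ with $\Psi(w_\varphi)=(m-m_0,\varphi)$. The remaining condition is
\[
\hat\varphi_n=-n^{-2}r_n(w_\varphi),\qquad n\geq N.
\]
By \eqref{IFT} and \eqref{r}, for large $N$ the right side defines a contraction of this ball of $\mathcal H_N$ into itself. This gives existence. By (a), the boundary value of any solution in $\cB_\epsilon$ lies in the same ball, which gives uniqueness. If $\dot w$ is in the kernel of the linearization and $\dot\varphi=\dot w|_{t=0}$, then \eqref{IFT} and \eqref{r} give
\[
\|\dot w\|_{H^2(D)}\le C_0\|\dot\varphi\|_{H^{3/2}}\le CN^{-1/2}\|\dot w\|_{H^2(D)}.
\]
So $\dot w=0$ for large $N$.
\end{proof}

The next lemma is the a priori estimate. It allows $w$ to be very large on the collar, and shows that $w$ stays close to $w_*$ on $D$ nevertheless.

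\begin{lemma}\label{L3}
For every sufficiently large $N$ there is $R>0$ with the following property. If $s\in[0,1]$ and $w\in H^2(Y)$ solves \eqref{B1}--\eqref{B3} with $w|_D\in\cB_\epsilon$, then $w$ is smooth on $Y$ and
\[
\|w-w_*\|_{H^2(D)}\le\epsilon/2,\qquad\|w\|_{H^2(Y)}<R .
\]
\end{lemma}

\begin{proof}
By elliptic regularity $w$ is smooth in the interior. For $L-1<t<L$ the function $P$ is holomorphic, so \eqref{B3} gives
\begin{equation}\label{tail}
P=\sum_{n<N}c_ne^{nz}\quad\text{there}.
\end{equation}
By Lemma~\ref{L1}(c), $w$ is smooth up to $t=L$.

Put $\nu=N-\frac12$ and define, with norms taken in $L^2([0,L]\times\Gamma)$,
\[
A=\|e^{-\nu t}P\|,\qquad B=\|e^{-3\nu t/4}(1+|w|)\| .
\]
We prove three claims.
\begin{enumerate}
\item $B^2\le CN^{-1}+CN^{-3/2}A$.
\item $A\le CN^{1/2}+CNB$ and $\|P(0)\|_*\le CB+CN^{-1/2}$.
\item $\|w\|_{H^2(Y)}$ is bounded by a constant independent of $w$ and $s$.
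\end{enumerate}

\emph{Proof of claim (1).} Since $w|_D\in\cB_\epsilon$, we have $|w|\le C$ on $D$ and $\|\psi(0,\cdot)\|_{H^{1/2}}\le C$. Lemma~\ref{L1}(b) and \eqref{Ebound} give, for $0\le t\le L$,
\[
(1+|w(t,\theta)|)^2\le C\big(1+|\psi(0,\theta)|^2\big)+C\int_0^t|P(\tau,\theta)|\,d\tau .
\]
Multiply by $e^{-3\nu t/2}$ and integrate. By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
B^2\le\frac C\nu+\frac C\nu\int_\Gamma\int_0^Le^{-3\nu\tau/2}|P|\,d\tau\,d\theta\le\frac C\nu+\frac{C}{\nu^{3/2}}A .
\]

\emph{Proof of claim (2).} On $t\ge0$ we have $m_s=sm$. Put
\[
b=\tfrac s2mw,\qquad c=\tfrac{is}4m_\theta-\tfrac s2m_zw,\qquad Q=P-b .
\]
Then $|b|+|c|\le C(1+|w|)$, and \eqref{dbar} reads $P_{\bar z}=b_z+c$. Hence $Q_{\bar z}=-ib_\theta+c$, that is,
\[
\hat Q_n'-n\hat Q_n=h_n,\qquad h_n:=2n\hat b_n+2\hat c_n .
\]
Parseval's identity gives
\begin{equation}\label{h}
\sum_{n\in\mathbb Z}\frac{\|e^{-3\nu t/4}h_n\|_{L^2(0,L)}^2}{(1+|n|)^2}\le CB^2 .
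\end{equation}
As $Q=P$ at $t=L$, condition \eqref{B3} shows that
\[
\hat Q_n(t)=
\begin{cases}
\displaystyle e^{nt}\hat Q_n(0)+\int_0^te^{n(t-\tau)}h_n(\tau)\,d\tau,&n<N,\\[2ex]
\displaystyle-\int_t^Le^{n(t-\tau)}h_n(\tau)\,d\tau,&n\ge N.
\end{cases}
\]
After multiplication by $e^{-\nu t}$, each integral is the convolution of $e^{-\nu t}h_n$ with a kernel of $L^1$ norm at most $|n-\nu|^{-1}$. Since $|n-\nu|\geq\frac12$, we have
\[
\frac1{|n-\nu|}\le\frac{4N}{1+|n|}\quad\text{for all }n\in\mathbb Z .
\]
For $n<N$ we also have $\|e^{(n-\nu)t}\|_{L^2(0,L)}^2\le|n-\nu|^{-1}$. Young's inequality and \eqref{h} therefore give
\[
\|e^{-\nu t}Q\|^2\le CN\|Q(0)\|^2_{H^{-1/2}}+CN^2B^2 .
\]
Here $\|Q(0)\|_{H^{-1/2}}\le C$ by \eqref{defP}, because $w|_D\in\cB_\epsilon$. Also $\|e^{-\nu t}b\|\le CB$. This proves the first inequality.

For $n\ge N$ we have $n-\frac34\nu\ge\frac n4$, and so
\[
|\hat Q_n(0)|\le\int_0^Le^{-n\tau}|h_n|\,d\tau\le Cn^{-1/2}\|e^{-3\nu t/4}h_n\|_{L^2(0,L)} .
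\]
By \eqref{h}, $\|Q(0)\|_*\le CB$. Finally $\|b(0)\|_*\le CN^{-1/2}$, and claim (2) follows.

Claims (1) and (2) give $B^2\le CN^{-1}+CN^{-1/2}B$. Consequently
\begin{equation}\label{AB}
B\le CN^{-1/2},\qquad A\le CN^{1/2},\qquad\|P(0)\|_*\le CN^{-1/2}.
\end{equation}
By Lemma~\ref{L2}(a), \eqref{IFT} and \eqref{delta},
\[
\|w-w_*\|_{H^2(D)}\le\epsilon/4+CN^{-1/2}\le\epsilon/2
\]
when $N$ is large.

\emph{Proof of claim (3).} Now $N$ is fixed, and ``bounded'' means bounded independently of $w$ and $s$. By \eqref{AB} and the bound in $H^2(D)$, both $w$ and $P$ are bounded in $L^2(Z)$. Testing \eqref{B1} against nonnegative cutoff functions shows that $e^{2w}$, and hence $\Delta w$, is bounded in $L^1_{\rm loc}(\inte Z)$. Therefore $\nabla w$ is bounded in $L^{3/2}_{\rm loc}(\inte Z)$. By \eqref{dbar} and the Calder\'on--Zygmund estimate, $P$ is bounded in $W^{1,3/2}_{\rm loc}(\inte Z)$.

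The $L^2$ bound and \eqref{tail} also bound $P$ pointwise for $L-\frac12\le t\le L$. Using $W^{1,1}(\Gamma)\subset L^\infty(\Gamma)$ on the rest of the cylinder, we find that
\[
\sup_\theta\int_{-a/2}^L|P(t,\theta)|\,dt
\]
is bounded. On $D$ both $w$ and $\Delta w$ are bounded, so $\cE$ is bounded on $\{t=-a/2\}$ by the interior gradient estimate. Lemma~\ref{L1}(b) and \eqref{Ebound} now bound $w$ and $\psi$ on $[-a/2,L]\times\Gamma$.

In particular, $\Delta w$ is bounded on $Y$. On $\{t=L\}$, formula \eqref{defP} bounds $\psi_\theta$, so $w|_{\partial Y}$ is bounded in $C^2(\Gamma)$. The $H^2$ estimate for the Dirichlet problem completes the proof.
\end{proof}

We can now cross the collar.

\begin{proposition}\label{P1}
In the setting above, for every $\epsilon>0$ equation \eqref{EW} has a smooth solution $w$ on $Y$ with $\|w-w_*\|_{H^2(D)}<\epsilon$.
\end{proposition}

\begin{proof}
We may assume that $\epsilon$ is small. Fix $\delta$ as in \eqref{delta}, then $N$ and $R$ as in Lemmas~\ref{L2} and~\ref{L3}. Let $\ell_N$ be the real Hilbert space of sequences $(p_n)_{n\ge N}$ with $\|p\|_*<\infty$. Let $\R^d$ be the space of the coefficients $(\hat\varphi_n)_{|n|<N}$ of real functions $\varphi$ on $\Gamma$. Define
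\[
\cL w=\Big(\Delta w,\ \big(\tfrac n2(\hat w_n'+n\hat w_n)(L)\big)_{n\ge N},\ \big(\hat w_n(0)\big)_{|n|<N}\Big),
\]
a bounded operator from $H^2(Y)$ to $L^2(Y)\times\ell_N\times\R^d$.

This operator is Fredholm of index zero. Indeed, its first component is onto, so it suffices to consider the other two on harmonic functions. These are parametrized by $\varphi=w|_{\partial Y}\in H^{3/2}(\Gamma)$. Apply \eqref{DN} at $t=L$ in place of $t=0$. The function $\Delta(\chi w)$ vanishes near $t=L$, so $(\hat w_n'-n\hat w_n)(L)$ is exponentially small in $n$, uniformly for bounded $\varphi$. By \eqref{symbol}, the restricted operator is a compact perturbation of the isomorphism
\[
\varphi\mapsto\big((n^2\hat\varphi_n)_{n\ge N},\ (\hat\varphi_n)_{|n|<N}\big).
\]

Problem \eqref{B1}--\eqref{B3} has the form $\cL w+\mathcal N_s(w)=0$. The components of $\mathcal N_s(w)$ are $ke^{2w}+m_s$, the coefficients of $(-\psi^2-\frac14e^{2w})|_{t=L}$ with $n\geq N$, and a constant vector. The map $(s,w)\mapsto\mathcal N_s(w)$ is smooth. It is compact because the inclusions $H^2(Y)\subset C^0(Y)$ and $L^2(\Gamma)\subset H^{-1/2}(\Gamma)$ are compact. Choose a finite rank operator $T$ such that $\cL+T$ is invertible. The problem becomes
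\[
w+(\cL+T)^{-1}\big(\mathcal N_s(w)-Tw\big)=0 .
\]
By Lemma~\ref{L3}, it has no solution on the boundary of
\[
\mathcal O=\{w:\ \|w-w_*\|_{H^2(D)}<\epsilon,\ \|w\|_{H^2(Y)}<R\}.
\]
Its Leray--Schauder degree in $\mathcal O$ is therefore independent of $s$.

Let $s=0$. Then $m_0=0$ for $t>-\delta/2$, so $P$ is holomorphic there, and \eqref{B3} is equivalent to $\hat P_n(0)=0$ for $n\ge N$. Lemma~\ref{L2}(b) determines $w|_D$ uniquely. By Lemma~\ref{L1}(c), applied on $(-\delta/2,0)\times\Gamma$, this function extends uniquely to a solution on $Y$. The extension satisfies \eqref{B3}, and it lies in $\mathcal O$ by Lemma~\ref{L3}.

Let $\dot w$ be in the kernel of the linearized problem at this solution, and let $\dot P$ be the corresponding variation of $P$. Formula \eqref{dbar} is an identity valid for all smooth functions. Differentiating it shows that $\dot P$ is holomorphic for $t>-\delta/2$. So its coefficients with $n\ge N$, which vanish at $t=L$, vanish at $t=0$. Lemma~\ref{L2}(b) gives $\dot w=0$ on $D$, and unique continuation gives $\dot w=0$ on $Y$.

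Thus for $s=0$ there is exactly one solution in $\mathcal O$, and the linearization there is invertible. The degree is $\pm1$. Hence there is a solution in $\mathcal O$ for $s=1$, and it is smooth by Lemma~\ref{L3}.
\end{proof}

We return to $M$. By a \emph{domain} we mean a compact, possibly disconnected, subsurface with smooth boundary. The following standard facts will be used.
\begin{enumerate}
\item[(F1)] A compact set without holes has arbitrarily small neighborhoods that are domains without holes. Moreover, $M$ is exhausted by such domains.
\item[(F2)] Let $D_0\subset\inte D'$ be domains, and suppose that $D_0$ has no holes. Then every component of $D'\setminus D_0$ meets $\partial D'$, so $D'$ is obtained from $D_0$ by attaching handles of index $0$ and $1$ only. Their cores form a finite graph $\gamma\subset\inte D'$. The set $D_0\cup\gamma$ has arbitrarily small neighborhoods $D_1$ that are domains and for which $\inte D'\setminus D_1$ is a finite disjoint union of annuli, each joining $\partial D_1$ to $\partial D'$.
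\item[(F3)] If the boundary of a domain is pushed inward along a collar, each Dirichlet eigenvalue of a Schr\"odinger operator with smooth potential increases strictly, by unique continuation. So the Dirichlet kernel is trivial for all but countably many positions of the boundary.
\end{enumerate}

\begin{proposition}\label{P2}
Let $D'\subset M$ be a domain, and let $E\subset E'$ be compact subsets of $\inte D'$. Suppose that $E$ has no holes and that $K>0$ on $D'\setminus E$. Then every solution $u_*$ of \eqref{EL} near $E$ can be approximated uniformly on $E$ by solutions defined near $E'$.
\end{proposition}

\begin{proof}
By (F1), $u_*$ is a solution near a domain $D_0$ without holes such that $E\subset D_0\subset\inte D'$. Let $\gamma$ be as in (F2).

We first construct a solution near $D_0\cup\gamma$. Choose $\tilde u\in C^\infty(M)$ equal to $u_*$ near $D_0$. Then
\[
G=\Delta_g\tilde u+Ke^{2\tilde u}-f
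\]
vanishes near $D_0$. By (F3) there is a domain $D''$, containing $D_0\cup\gamma$ in its interior, on which $\Delta_g+2Ke^{2\tilde u}$ has trivial Dirichlet kernel. Since $\gamma$ has area zero, there are smooth functions $\chi$, equal to $1$ near $\gamma$, for which $\|\chi G\|_{L^2(D'')}$ is arbitrarily small. The inverse function theorem then gives a solution of
\[
\Delta_gu_1+Ke^{2u_1}-f=(1-\chi)G\ \text{ in }D'',\qquad u_1=\tilde u\ \text{ on }\partial D'',
\]
arbitrarily close to $\tilde u$ in $H^2(D'')$, and hence uniformly. The function $u_1$ is smooth and solves \eqref{EL} near $D_0\cup\gamma$.

Choose $D_1$ as in (F2) so small that $u_1$ solves \eqref{EL} near $D_1$. Each annulus of $\inte D'\setminus D_1$ is conformal to a cylinder $(t_j^-,t_j^+)\times\R/2\pi\mathbb Z$, with the end $t_j^-$ at $\partial D_1$, and $K>0$ on it. Translate $t$ so that $t_j^-<0<t_j^+$ and $u_1$ solves \eqref{EL} near $D=D_1\cup\{t\le0\}$. Choose $a>0$ and $0<L_j<L_j'<t_j^+$ such that $t_j^-<-a$ for all $j$ and
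\[
E'\subset D_1\cup\bigcup_j\{t<L_j\}.
\]
Let $\rho>0$ and $\kappa$ be smooth functions on $M$ with $\rho g=|dz|^2$ and $e^{2\kappa}=K/\rho$ on the sets $\{-a\le t\le L'_j\}$. For the metric $\rho g$ and the unknown $w=u+\kappa$, equation \eqref{EL} takes the form \eqref{EW}, with
\[
k=\rho^{-1}Ke^{-2\kappa},\qquad m=-\rho^{-1}f-\Delta_{\rho g}\kappa .
\]
In particular, $k=1$ on these sets.

On the $j$th cylinder, multiply $m$ by a cutoff that equals $1$ for $t\le L_j$ and vanishes near $t=L_j'$. Cut the surface along the circles $t=L_j'$, and prolong the flat cylinders to a common endpoint $L>1+\max_jL_j'$, with $k=1$ and $m=0$ on the added pieces. This produces a surface $Y$ as in Proposition~\ref{P1}. By (F3), after moving the circles $t=0$ slightly inward and adjusting the notation, $w_*=u_1+\kappa$ is nondegenerate on $D$.

Proposition~\ref{P1} gives solutions $w$ on $Y$ that are arbitrarily close to $w_*$ in $H^2(D)$. The functions $u=w-\kappa$ solve \eqref{EL} near $E'$ and approximate $u_1$ uniformly on $D\supset E$.
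\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $E=E_0\subset E_1\subset\cdots$ be an exhaustion of $M$ by compact sets without holes, with $E_j\subset\inte E_{j+1}$. Put $u_0=u_*$. Proposition~\ref{P2} gives inductively solutions $u_{j+1}$ near $E_{j+1}$ with
\[
|u_{j+1}-u_j|<2^{-j-2}\epsilon\quad\text{on }E_j .
\]
They converge locally uniformly to a function $u$ with $|u-u_*|<\epsilon$ on $E$. The limit is a continuous distributional solution of \eqref{EL}, so it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Equation \eqref{EL} can be solved near any compact set, whatever the sign of $K$. Indeed, take a domain containing the set in its interior and solve $\Delta_gh=f$ on it. For small $\lambda>0$, the implicit function theorem gives a solution of $\Delta_gv+\lambda Ke^{2h}e^{2v}=0$ with zero boundary values. Then $u=h+v+\frac12\ln\lambda$ solves \eqref{EL}.

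Exhaust $M$ by finite unions $E_1\subset E_2\subset\cdots$ of closed triangles of the given triangulation. After filling in holes and passing to a subsequence, we may assume that each $E_j$ has no holes, that $E_j\subset\inte E_{j+1}$, and that the exceptional edges lie in $\inte E_1$. Start with any solution $u_1$ near $E_1$.

Suppose that $u_j$ is a solution near $E_j$. If $\sigma$ is a triangle of $E_{j+1}$ not contained in $E_j$, then $K>0$ on $\partial\sigma$. So there is a closed disc $B_\sigma\subset\inte\sigma$ containing $\sigma\cap\{K\le0\}$. The compact set
\[
E=E_j\cup\bigcup_\sigma B_\sigma
\]
has no holes. Use $u_j$ near $E_j$ and an arbitrary local solution near each $B_\sigma$ to obtain a solution near $E$. The function $K$ is positive on $E_{j+1}\setminus E$ and on $\partial E_{j+1}$. Hence it is positive on $D'\setminus E$ for a sufficiently small domain $D'$ with $E_{j+1}\subset\inte D'$.

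Proposition~\ref{P2} gives a solution $u_{j+1}$ near $E_{j+1}$ with $|u_{j+1}-u_j|<2^{-j}$ on $E_j$. As before, the $u_j$ converge to a smooth solution on $M$.
\end{proof}

We end with two comments. First, the proof differentiates $\ln K$ on the collars. It therefore does not cover every nonnegative $K$, for example one that vanishes on a sequence of concentric circles exhausting $\R^2$. We do not know whether Theorem~\ref{T1} holds for all such functions.

Second, the solutions cannot in general be chosen with finite total curvature, as the following familiar averaging argument shows.

\begin{proposition}\label{P3}
Let $K>0$ be smooth on $\R^2$, and suppose that $\ln K(x)/\ln|x|\to\infty$ as $|x|\to\infty$. Then $\Delta u+Ke^{2u}=0$ has smooth solutions on $\R^2$, and each of them satisfies $\int_{\R^2}Ke^{2u}dx=\infty$.
\end{proposition}

\begin{proof}
Existence is given by Theorem~\ref{T1}. Suppose that the integral equals $2\pi\alpha<\infty$. The mean $\bar u(r)$ of $u$ over the circle $|x|=r$ satisfies $r\bar u'(r)\ge-\alpha$. Hence $\bar u(r)\ge\bar u(1)-\alpha\ln r$ for $r\ge1$. By Jensen's inequality,
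\[
\int_{\R^2}Ke^{2u}dx\ge2\pi e^{2\bar u(1)}\int_1^\infty r^{1-2\alpha}\min_{|x|=r}K\,dr=\infty,
\]
a contradiction.
\end{proof}

\end{document}
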